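# Stronger direct limits for scalar field dark matter from the acceleration of gravitational-wave detector mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave detectors constrain scalar field dark matter through the oscillation it drives in the size of their optics. The same field also accelerates the mirrors. We show that the two signals add in power in Advanced LIGO. We prove that, for a Maxwellian halo, the scalar spectrum lies everywhere above that of a suitably normalised dark photon signal, so published dark photon searches yield new scalar limits. For a dilaton with dominant gluon coupling we obtain $\Lambda_\gamma,\Lambda_e>4\times10^{20}$ GeV at 95% confidence near $10^{-12}$ eV. This is 14 times the best GEO 600 limit and four times the best LIGO size-effect limit at any mass. For a conformally coupled field, the gain over the size effect reaches several hundred at $2\times10^{-11}$ eV. The limit on the photon coupling alone improves there by an estimated factor of 1.2–1.6. These are improvements on direct searches; we do not claim to surpass fifth-force tests.

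## I. Introduction

Vermeulen et al. [1], following Grote and Stadnik [2], searched GEO 600 data for oscillations in the size of the beamsplitter. They bounded the photon and electron coupling scales of scalar dark matter (DM) at up to $3\times10^{19}$ GeV. The method was extended to LIGO [3]. Data from the first part of the fourth observing run (O4a) now give about $10^{20}$ GeV at $2\times10^{-13}$ eV [4], and match or exceed GEO 600 at 2–5 kHz [5]. All these analyses use only the size effect, which LIGO's arm cavities suppress.

A scalar field also accelerates the mirrors [6,7]; both effects have recently been modelled together for space detectors [8]. The closest earlier work is that of Fukusumi et al. [9], who searched for the acceleration by cross-correlating the two LIGO detectors in the third run (O3). Cross-correlation retains little of this signal. Searches for excess power in each detector retain it, as is known for dark photons [10], and such searches have been performed on O4a data [4,5,11].

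Here we derive the scalar limits that those searches imply. The idea of reinterpreting one strain limit for several DM models is from Ref. [4]. The obstacle is that the acceleration signal has a different line shape from the one assumed in the searches. We remove it with an inequality between the two spectra. No new data analysis is performed.

## II. Theory

We set $\hbar=c=1$ and $\kappa=\sqrt{4\pi G}=(3.44\times10^{18}\,\mathrm{GeV})^{-1}$. A field $\phi$ of mass $m_\phi$ changes the fine structure constant, electron mass, light quark masses and QCD scale by fractions $d_i\kappa\phi$, with $i=e,m_e,\hat m,g$ respectively [12]. The scales used in Ref. [1] are $\Lambda_\gamma=1/(\kappa|d_e|)$ and $\Lambda_e=1/(\kappa|d_{m_e}|)$.

A mirror changes size and accelerates according to

$$\frac{\delta l}{l}=-K\kappa\phi,\qquad \mathbf a=-\beta\kappa\nabla\phi, \tag{1}$$

where $K=d_e+d_{m_e}$. For fused silica (Sec. V A),

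$$\beta=d_g+0.080\,(d_{\hat m}-d_g)+2.7\times10^{-4}(d_{m_e}-d_g)+1.61\times10^{-3}d_e. \tag{2}$$

Let the arms have length $L$ and directions $\mathbf n_1,\mathbf n_2$, and put $\mathbf u=(\mathbf n_1-\mathbf n_2)/\sqrt2$. A plane wave of velocity $\mathbf v$ and angular frequency $\omega=2\pi f$ produces the complex strain $h=\kappa\phi R$, with (Sec. V B)

$$LR=K\ell-\beta L\left[(\mathbf v\cdot\mathbf n_1)^2-(\mathbf v\cdot\mathbf n_2)^2\right]+i\tilde\beta\,\ell_a(\mathbf v\cdot\mathbf u), \tag{3}$$

$$\ell_a(v)=\sqrt2\,v\,\frac{1-\cos\omega L}{\omega},\qquad \tilde\beta\simeq\beta+5\times10^{-5}K. \tag{4}$$

The length $\ell$ describes the size effect. It is real, so **the size effect cannot cancel the last term of Eq. (3)**. In LIGO $\ell$ is about a millimetre or less, whereas $\ell_a$ ranges from centimetres to nearly a metre over the band considered here.

We take $\rho=0.4$ GeV/cm³ and a Gaussian velocity distribution with mean $\bar{\mathbf v}$ and dispersion $\sigma$ per component. Numerically, $\bar v=232$ km/s and $\sigma=220/\sqrt2$ km/s. The signal frequency is $\omega=m_\phi(1+\sigma^2x/2)$, with $x=v^2/\sigma^2$.

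Let $p_k(x)$ be the non-central $\chi^2$ density with $k$ degrees of freedom and non-centrality $\lambda=\bar v^2/\sigma^2$. The standard DM line shape is $p_3$. Discarding the real part of Eq. (3), the mean-square strain $P_s$ obeys (Sec. V C)

$$\frac{dP_s}{dx}\ge C\kappa^2\tilde\beta^2\left[\sigma^2p_5(x)+(\bar{\mathbf v}\cdot\mathbf u)^2p_7(x)\right], \tag{5}$$

where $C=2\rho(1-\cos\omega L)^2/(\omega^4L^2)$.

An unpolarised dark photon with baryon coupling $\epsilon$ moves the mirrors in the same way. Its mean-square acceleration is $(\epsilon e/m_p)^2\rho/3$ per component, so

$$\frac{dP_v}{dx}=\frac C3\left(\frac{\epsilon e}{m_p}\right)^2p_3(x). \tag{6}$$

We work at $f\gtrsim200$ Hz, where its other strain term carries less than 1% of the power.

The ratio of Eq. (5) to Eq. (6) vanishes as $x\to0$. However, it is bounded below once the dark photon mass is shifted slightly. For every $\lambda\ge0$ and $y>0$,

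$$p_5(y+2)\ge\frac{\sqrt3}{\mathrm e}\,p_3(y),\qquad p_7(y+2)\ge\frac{5\sqrt5}{12\,\mathrm e}\,p_3(y), \tag{7}$$

where $\mathrm e=2.718\ldots$ Also, for $A,B>0$ and $\delta=2B/(3A+B)$,

$$A\,p_3(y+\delta)+B\,p_5(y+\delta)\ge\left(A+\frac B3\right)p_3(y). \tag{8}$$

Both statements are proved in Sec. V D.

By Eq. (7), the scalar spectrum is at every frequency at least that of a dark photon with mass $m_\phi(1+\sigma^2)$ and coupling

$$\epsilon=\frac{\kappa m_p}{e}\sqrt{3w_*}\,|\tilde\beta|,\qquad w_*=0.637\,\sigma^2+0.343\,\langle(\bar{\mathbf v}\cdot\mathbf u)^2\rangle. \tag{9}$$

Brackets denote the average over the observation. The mass shift is $2.7\times10^{-7}m_\phi$, less than one frequency bin of the searches.

## III. Results

The less favourably oriented detector is Livingston, with $\sqrt{w_*}=143$ km/s (Sec. V E). Using this value for both sites, a 95% excess-power limit $\epsilon_{95}$ implies

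$$\boxed{\;|\tilde\beta|<1.34\times10^{21}\,\epsilon_{95}\;} \tag{10}$$

for masses from $8\times10^{-13}$ to $2.1\times10^{-11}$ eV, outside the bands vetoed in Refs. [4,5,11].

We call this the *strict* limit. Matching only total powers, as is customary, replaces $w_*$ by $w=\sigma^2+\langle(\bar{\mathbf v}\cdot\mathbf u)^2\rangle=(198\ \mathrm{km/s})^2$. The coefficient then becomes $0.97\times10^{21}$. We give these *equal-power* values in parentheses.

Reference [4] reports a minimum $\epsilon_{95}\approx5\times10^{-24}$ near $10^{-12}$ eV. At that mass,

$$|\tilde\beta|<6.7\times10^{-3}\quad(4.9\times10^{-3}). \tag{11}$$

The input is quoted to one significant figure, and the resulting limits have that precision. We consider four scenarios.

1. **Dilaton/Modulus.** Reference [1] takes the gluon coupling to be dominant. We require only $|d_g|\ge|d_e|,|d_{m_e}|,|d_{\hat m}|$. The triangle inequality in Eqs. (2) and (4) gives $|\tilde\beta|\ge0.83|d_g|$ for any signs. All four couplings are therefore below $8\times10^{-3}$.

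2. **Conformal scalar.** Here $d_g=d_{\hat m}=d_{m_e}=d$ and $d_e=0$, so $\tilde\beta\simeq d$. This field evades equivalence-principle tests, which is why Ref. [5] singles it out as a target for interferometers.

3. **Higgs mixing.** For a relaxion-like field in the Galactic halo, $\tilde\beta\simeq f_Nd_{m_e}$ with $f_N\simeq0.3$ [13]. The mixing angle satisfies $\sin\theta=246\,\mathrm{GeV}/\Lambda_e<1.6\times10^{-18}$.

4. **Basic Scalar.** With only the photon coupling, $\tilde\beta=Qd_e$, where $Q=1.66\times10^{-3}$. Both effects now matter. Equation (8) shows that a size-only excess-power limit on $\Lambda_\gamma$ rises by at least

$$\Gamma=\sqrt{1+\frac{Q^2\ell_a(\sigma)^2}{3\ell^2}}. \tag{12}$$

The equal-power gain is $[1+Q^2\ell_a(\sqrt w)^2/\ell^2]^{1/2}$. If both Basic Scalar couplings are present, size-only searches are blind along $d_e=-d_{m_e}$. Equation (11) gives $|d_e|<5$ on that line.

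**Table I.** Lower limits near $10^{-12}$ eV. The last two columns divide the strict limit by the best size-effect limit reached at *any* mass: $3\times10^{19}$ GeV for GEO 600 [1] and $10^{20}$ GeV for LIGO [4].

| Scenario | Scale | Limit ($10^{20}$ GeV) | Ratio to GEO 600 | Ratio to LIGO |
|---|---|---|---|---|
| Dilaton/Modulus | $\Lambda_\gamma,\Lambda_e$ | 4.2 (5.9) | 14 | 4 |
| Conformal | $\Lambda_e$ | 5.1 (7.1) | 17 | 5 |
| Higgs mixing | $\Lambda_e$ | 1.5 (2.1) | 5 | 1.5 |

The gain at a fixed mass is larger. For the conformal scalar, the same strain limit gives a bound stronger by $\ell_a(\sqrt{w_*})/\ell$, whatever the value of that strain limit. Table II evaluates this ratio and Eq. (12).

**Table II.** Gain over a size-only interpretation of the same excess-power search. The gains use the estimate $\ell=1$ mm (Sec. V B); a smaller $\ell$ increases them. Equations (10) and (11) do not depend on $\ell$.

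| $m_\phi$ (eV) | $f$ (kHz) | $\ell_a(\sqrt{w_*})$ (m) | Conformal | Photon only |
|---|---|---|---|---|
| $1.0\times10^{-12}$ | 0.24 | 0.027 | 27 (38) | 1.00 (1.00) |
| $4.1\times10^{-12}$ | 1 | 0.11 | 110 (160) | 1.01 (1.03) |
| $8.3\times10^{-12}$ | 2 | 0.23 | 230 (310) | 1.03 (1.13) |
| $1.4\times10^{-11}$ | 3.5 | 0.39 | 390 (540) | 1.08 (1.34) |
| $2.1\times10^{-11}$ | 5 | 0.56 | 560 (770) | 1.16 (1.62) |

The earlier acceleration limit [9] is presented graphically. We estimate it as $|\beta|\lesssim2\times10^{-2}$ at $10^{-12}$ eV (Sec. V F), so Eq. (11) is about three times stronger. The data used there end at 1.7 kHz. Above that frequency the relevant comparison is with the size-effect limits, which Eq. (10) improves by more than two orders of magnitude for the conformal scalar.

Equivalence-principle tests remain stronger for generic composition-dependent couplings [4,5,9]. For the conformal scalar, the competing bound comes from the inverse-square law and is about $|d|\lesssim5\times10^{-3}$ at $10^{-12}$ eV (Sec. V F). Equation (11) reaches that level but does not clearly pass it.

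## IV. Conclusions

Excess-power searches in LIGO constrain scalar DM more tightly than has been reported. When the field couples to nucleon masses about as strongly as to electrons, mirror acceleration dominates the signal. Including it improves on the size-effect limits by one to nearly three orders of magnitude. The nuclear Coulomb energy also makes it relevant to the photon coupling above 2 kHz.

We obtain no useful improvement for a pure electron coupling. Nor do we improve the Earth-bound Relaxion Halo limit of Ref. [1], since that halo lacks the Galactic velocity spread.

Equations (7) and (8) hold for any Maxwellian halo parameters. Future excess-power limits can therefore be converted in the same way.

## V. Methods

### A. Scalar charge of fused silica

For an atom with charge $Z$ and mass number $A\simeq2Z$, Damour and Donoghue [12] give

$$Q_{\hat m}=0.093-\frac{0.036}{A^{1/3}}-1.4\times10^{-4}\,\frac{Z(Z-1)}{A^{4/3}},\qquad Q_{m_e}=5.5\times10^{-4}\,\frac ZA,$$

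$$Q_e=\left[-1.4+8.2\,\frac ZA+7.7\,\frac{Z(Z-1)}{A^{4/3}}\right]\times10^{-4}.$$

For silicon, $(Q_{\hat m},Q_e)=(0.0808,\ 1.92\times10^{-3})$. For oxygen the values are $(0.0785,\ 1.34\times10^{-3})$. Averaging with mass fractions 0.467 and 0.533 gives Eq. (2).

Reference [9] uses $Q_e=3.1\times10^{-3}$, which is the value for a single nucleus with $Z=30$ and $A=60$. We use the smaller mass average.

### B. Detector response

Take $\phi\propto\exp[-i\omega(t-\mathbf v\cdot\mathbf r)]$. Let $\xi_I$ and $\xi_E$ be the displacements along an arm of the input and end mirror surfaces. The round-trip path changes by

$$2\xi_E(t-L)-\xi_I(t)-\xi_I(t-2L)=2\mathrm e^{i\omega L}\left[\xi_E(t)-\xi_I(t)\cos\omega L\right].$$

Strain is calibrated against end-mirror displacement. Thus $hL$ is the difference between the two arms of $\xi_E-\xi_I\cos\omega L$.

Far above the pendulum resonance, Eq. (1) displaces each centre of mass by $i\beta\kappa\phi\,\mathbf v/\omega$. The reflecting faces point into the cavity, so the size change adds $+K\kappa\phi\,l_E/2$ to $\xi_E$ and $-K\kappa\phi\,l_I/2$ to $\xi_I$. Here $l_E,l_I\simeq l=0.2$ m are the mirror thicknesses. With $v_j=\mathbf v\cdot\mathbf n_j$, arm $j$ contributes $\kappa\phi$ times

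$$\frac{i\beta v_j}{\omega}\left(\mathrm e^{i\omega Lv_j}-\cos\omega L\right)+\frac K2\left(l_{Ej}\,\mathrm e^{i\omega Lv_j}+l_{Ij}\cos\omega L\right). \tag{13}$$

The corner optics share a common centre-of-mass motion, so the beamsplitter adds only its size effect. This is a path difference $b\,\delta l_B$ outside the cavities, with $|b|\simeq1.3$ [1].

To find its phase, let $r$ be the input-mirror amplitude reflectivity. A cavity reflects a sideband with coefficient $r_c=(\mathrm e^{2i\omega L}-r)/(1-r\mathrm e^{2i\omega L})$. An external path change acts on the way in and on the way out, and so has response $1+r_c$. An end-mirror displacement has response $2(1+r)\mathrm e^{i\omega L}/(1-r\mathrm e^{2i\omega L})$. Their ratio is

$$\frac{1-r}{1+r}\cos\omega L,$$

which is real. Signal recycling multiplies both responses equally, and radiation pressure is negligible in our band.

Expanding Eq. (13) to first order in $\omega Lv_j$ and subtracting the two arms gives Eq. (3), with

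$$\ell=\frac{l_{E1}-l_{E2}}2+\left[\frac{l_{I1}-l_{I2}}2-b\,l_B\,\frac{1-r}{1+r}\right]\cos\omega L,$$

$$\tilde\beta=\beta+K\,\frac lL\,\frac{(\omega L)^2}{2(1-\cos\omega L)}.$$

The last fraction lies between 1 and 1.015. The term proportional to $Kl/L$ arises from the field's phase difference between the end mirrors, an effect noted in Ref. [3]. It contributes 3% of $Q$. Elastic corrections below the first acoustic resonance multiply the size terms by real factors, and so preserve the form of Eq. (3).

The O3 parameters in Ref. [3] give $|\ell|\simeq0.3$ mm. Reference [4] reports that the Livingston response rose about threefold in O4a, making it the more sensitive site. This is the basis of the estimate $\ell=1$ mm.

### C. Line shapes

Gradient line shapes were derived in Refs. [14,15]. We need them in convolution form.

The Laplace transform of $p_3$ is

$$\mathbb E\left[\mathrm e^{-sx}\right]=(1+2s)^{-3/2}\,\mathrm e^{-\lambda s/(1+2s)}.$$

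Weighting the velocity distribution by $\mathrm e^{-sx}$ gives a Gaussian with mean $\bar{\mathbf v}/(1+2s)$ and variance $\sigma^2/(1+2s)$. Therefore

$$\mathbb E\left[(\mathbf v\cdot\mathbf u)^2\mathrm e^{-sx}\right]=\left[\frac{\sigma^2}{1+2s}+\frac{(\bar{\mathbf v}\cdot\mathbf u)^2}{(1+2s)^2}\right]\mathbb E\left[\mathrm e^{-sx}\right].$$

Each factor $(1+2s)^{-1}$ adds two degrees of freedom. Different plane waves are uncorrelated and $\langle\phi^2\rangle=\rho/m_\phi^2$, so Eq. (5) follows.

Explicitly, $p_3(x)=N\mathrm e^{-x/2}g(x)$, where $g(x)=\sinh(\sqrt{\lambda x})/\sqrt\lambda$ and $N=\mathrm e^{-\lambda/2}/\sqrt{2\pi}$. Convolution with $\tfrac12\mathrm e^{-x/2}$, once and twice, gives

$$p_5(x)=\frac N2\mathrm e^{-x/2}\int_0^xg(z)\,dz,\qquad p_7(x)=\frac N4\mathrm e^{-x/2}\int_0^x(x-z)\,g(z)\,dz. \tag{14}$$

### D. Proof of the spectral inequalities

Write $g(z)=\sum_{j\ge0}c_jz^{j+1/2}$, with $c_j\ge0$. Fix $y>0$. The numbers $\pi_j=c_jy^{j+1/2}/g(y)$ form a probability distribution. Put $q=\sum_j\pi_j(j+\tfrac12)$, so that $q\ge\tfrac12$. Jensen's inequality gives, for all $z>0$,

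$$\frac{g(z)}{g(y)}=\sum_j\pi_j\left(\frac zy\right)^{j+1/2}\ge\left(\frac zy\right)^q.$$

Set $x=y+\delta$ and $F=\mathrm e^{-\delta/2}(x/y)^q$. Using Eq. (14),

$$\frac{p_3(x)}{p_3(y)}\ge F,\qquad \frac{p_5(x)}{p_3(y)}\ge\frac{Fx}{2(q+1)},\qquad \frac{p_7(x)}{p_3(y)}\ge\frac{Fx^2}{4(q+1)(q+2)}. \tag{15}$$

For any $q,\nu,\delta>0$, differentiation shows that $(y+\delta)^{q+\nu}/y^q$ is smallest at $y=q\delta/\nu$. Hence

$$\frac{x^{q+\nu}}{y^q}\ge\left(\frac\delta\nu\right)^\nu\frac{(q+\nu)^{q+\nu}}{q^q}. \tag{16}$$

**Equation (7).** Take $\delta=2$, and apply Eq. (16) with $\nu=1$ and $\nu=2$:

$$\frac{p_5(y+2)}{p_3(y)}\ge\frac1{\mathrm e}\left(1+\frac1q\right)^q,\qquad \frac{p_7(y+2)}{p_3(y)}\ge\frac{q+2}{4\mathrm e(q+1)}\left(1+\frac2q\right)^q.$$

The first bound increases with $q$. So does the second, since its logarithmic derivative is

$$\int_q^{q+2}\frac{dz}z-\frac1{q+1}-\frac1{q+2}>0.$$

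Setting $q=\tfrac12$ proves Eq. (7). The two constants are attained for $\lambda=0$, at $y=1$ and $y=\tfrac12$ respectively.

**Equation (8).** Put $\nu=B/(3A+B)$, so that $\delta=2\nu$, and let $X=3x/[2(q+1)]$. The weighted arithmetic–geometric mean inequality gives

$$A+\frac{Bx}{2(q+1)}=\left(A+\frac B3\right)(1-\nu+\nu X)\ge\left(A+\frac B3\right)X^\nu.$$

By Eq. (15), it suffices to show that $FX^\nu\ge1$. Equation (16) gives

$$FX^\nu\ge\left(\frac3{q+1}\right)^\nu\exp\left(\int_q^{q+\nu}\ln z\,dz\right)\ge\left(\frac{3q}{q+1}\right)^\nu\ge1.\qquad\blacksquare$$

### E. Transfer of upper limits

We use the logarithmic power spectral density (LPSD) searches [4,5] and the weighted power sum [11]. In these, a signal enters through its expected excess power in a frequency bin. That excess is the signal spectrum integrated against a non-negative window and summed over segments with non-negative weights. A spectrum that is larger at every frequency therefore gives a larger expected excess, for any window, segment length or bin offset.

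The LPSD data span 1157 hours, or about $10^3$ coherence times at $10^{-12}$ eV and more at higher masses. A signal near the limit is a small fraction of the noise in each coherence time. The summed statistic is then Gaussian to good approximation, with variance dominated by the noise. Its probability of exceeding a threshold increases with the expected excess. The scalar signal is consequently excluded with at least the confidence of the dark photon in Eq. (9).

This argument does not cover cross-correlation or peak counting. For dark photons, those are the weaker methods in Ref. [4] over most of the band [4,11], so we take the quoted minimum to be the LPSD limit.

For Eq. (12), take $A=\ell^2$ and $B=Q^2\ell_a(\sigma)^2$ in Eq. (8), using the larger $|\ell|$ of the two sites. At the other site, discard part of $B$ so that $B/A$ and the mass shift are the same. The second term of Eq. (3) is of order 1% of the first or less in this scenario, and is neglected.

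In Earth-fixed coordinates, the arm directions [16] give

$$\mathbf u_H=(0.488,\,0.547,\,0.680),\qquad \mathbf u_L=(-0.886,\,0.245,\,0.395)$$

for Hanford and Livingston. The wind axis has declination $\vartheta\simeq48^\circ$. Uniform sidereal coverage gives

$$\langle(\bar{\mathbf v}\cdot\mathbf u)^2\rangle=\bar v^2\left[u_z^2\sin^2\vartheta+\tfrac12(1-u_z^2)\cos^2\vartheta\right].$$

This equals $0.376\,\bar v^2$ at Hanford and $0.275\,\bar v^2$ at Livingston. Together with $e/(\kappa m_p)=1.111\times10^{18}$, the latter gives Eq. (10). Dropping the wind term removes the assumption about coverage and changes the coefficient to $1.55\times10^{21}$.

We neglect three small effects:

- Sidereal sidebands are offset by $1.2\times10^{-5}$ Hz, much less than the bin width of at least $2\times10^{-4}$ Hz.
- The Earth's orbital velocity changes $w_*$ by a few per cent.
- The small-$\omega L$ expansion in the published dark photon conversions is accurate to 1.5% at 5 kHz.

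The calibration uncertainty, up to 10% [4], is inherited from the published limits.

### F. Validation and comparisons

For $K=0$, Eq. (3) reproduces the pattern function in Eq. (2.37) of Ref. [9]. For $\omega L\ll1$, Eq. (6) gives the amplitude $\sqrt{2P_v}=\epsilon eL\sqrt{\rho/3}/m_p=6.6\times10^{-3}\epsilon$. This agrees with Eq. (5) of Ref. [4] and Eq. (3) of Ref. [5].

The following two estimates are used only for comparison.

**Cross-correlation.** The sidereal average between the sites is

$$w_{HL}=\langle\mathbb E[(\mathbf v\cdot\mathbf u_H)(\mathbf v\cdot\mathbf u_L)]\rangle\simeq3.7\times10^3\ \mathrm{km^2/s^2},$$

less than a tenth of $w$. The correlated power is $\kappa^2\rho\beta^2L^2w_{HL}/2=2.2\times10^{-48}\beta^2$.

The O3 data used in Ref. [9] have resolution $\Delta f=1/32$ Hz and duration $T\simeq205$ days, with noise $\sqrt S\simeq4\times10^{-24}\,\mathrm{Hz}^{-1/2}$ near 240 Hz [17]. The standard deviation of the correlated power is $S\sqrt{\Delta f/2T}\simeq5\times10^{-52}$. The corresponding two-standard-deviation limit is $|\beta|\simeq2\times10^{-2}$.

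**Inverse-square law.** Surface gravity and the value inferred from LAGEOS differ fractionally by $(-2\pm5)\times10^{-7}$ [18]. A conformal scalar with range $1/m_\phi\ll R_\oplus$ contributes

$$\frac32\,d^2\,\frac{\rho_s}{\rho_\oplus}\,\frac1{m_\phi R_\oplus},$$

where $\rho_s$ and $\rho_\oplus$ are the near-surface and mean densities. With $1/m_\phi=197$ km and $\rho_s/\rho_\oplus\simeq0.6$, the two-standard-deviation limit is $|d|\simeq5\times10^{-3}$.

## Data availability

No data were generated. Equation (10) can be applied directly to the excess-power limit curves of Refs. [4,5,11].
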